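\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{fullpage}

\def\R{\mathbb{R}}
\def\p{\partial}
\def\K{\mathcal{K}}
\DeclareMathOperator{\Hess}{Hess}
\def\qed{\ensuremath{\quad\Box}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\title{A Short Solution of the Cauchy Problem for Lorentzian Minimal Surfaces in Globally Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of M\"uller's theorem that the initial position and velocity of a closed string in a globally hyperbolic manifold determine a unique minimal surface crossing every time slice. A two-sided bound for the derivatives of the time function reduces the theorem to the contraction principle.
\end{abstract}

\section{Introduction}

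\noindent A closed string moving freely in a spacetime $M$ sweeps out a cylinder of stationary area. In conformal parameters this cylinder is a wave map from a part of the Minkowski plane to $M$, and a basic question of the classical theory is whether the motion exists for all times. For complete Riemannian targets the Cauchy problem was solved by Gu (\cite{gu}). There the characteristic derivatives of the map are controlled by their conserved lengths. For a string these derivatives are null, so their lengths give no control. After work of Deck (\cite{de}) on static spacetimes, M\"uller (\cite{mu}) settled the problem for globally hyperbolic $M$: the solution may occupy only part of the parameter plane, but it crosses every time slice of $M$. Later results include local existence for membranes of any dimension (Milbredt, \cite{mi}) and global existence for small data (He and Kong, \cite{hk}). We know of no second proof of M\"uller's theorem.

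\bigskip

\noindent The proof in \cite{mu} solves a doubled system in small coordinate patches by the Schauder--Tychonoff theorem, with an explicit time of existence, and obtains uniqueness from energy estimates. It then continues the solution through a first singular point. A separate argument in normal coordinates excludes that the parameter time tends to infinity while the time $y^0$ in $M$ stays bounded. We replace these steps by the inequality
$$|\p_\eta \log \p_\xi y^0| \leq A\,\p_\eta y^0 ,$$
where $\xi,\eta$ are characteristic coordinates. It bounds the first derivatives from above {\em and from below} between any two time slices. The upper bound allows us to cut off the nonlinearity, so that a contraction solves the equation at once for all parameter times. The lower bound allows us to choose the cut-off so that $y^0$ grows at least linearly, and then the solution reaches both slices. No local existence theorem, coordinate patch or analysis of singular points is needed.

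\bigskip

\noindent The characteristic formulation and Lemma \ref{null} are taken from \cite{gu} and \cite{mu}. The upper bound is an intrinsic version of the estimate in Section 5 of \cite{mu}, and He and Kong integrate an equation corresponding to equality above in Ori's spacetime (\cite{hk}, Section 3). The other devices are classical: cut-offs, the embedding of the target (\cite{es}), exponentially weighted norms (\cite{bi}), and regularity by the implicit function theorem (\cite{ro}, \cite{an}).

\section{General facts}

\noindent All maps are smooth unless stated otherwise. Let $(M,g)$ be globally hyperbolic, of signature $(-,+,\dots,+)$. A {\em Cauchy temporal function} is a function $\tau:M\to\R$ with timelike gradient such that every $\tau^{-1}(s)$, $s\in\R$, is a Cauchy hypersurface. We call a causal vector $X$ future-directed if $d\tau(X)>0$, and $J^{\pm}$ denotes the causal future and past. From causality theory we need only the following (\cite{bs}, Theorem 1.1, and \cite{bgp}, Corollary A.5.4).

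\begin{Theorem}
\label{causal}
$M$ has a Cauchy temporal function. For every such function $\tau$, every compact $C\subset M$ and every $T\in\R$, the sets $J^+(C)\cap\{\tau\leq T\}$ and $J^-(C)\cap\{\tau\geq -T\}$ are compact.
\end{Theorem}

\noindent We fix any such $\tau$ and write $y^0:=\tau\circ y$ for maps and $X^0:=d\tau(X)$ for vectors. The time coordinate used in \cite{mu} is the special case $g(\nabla\tau,\nabla\tau)=-1$.

On the plane with coordinates $(t,x)$ put $\xi:=\frac{t+x}{2}$ and $\eta:=\frac{t-x}{2}$, so that $\p_\xi=\p_t+\p_x$ and $\p_\eta=\p_t-\p_x$. {\em Periodic} means $2\pi$-periodic in $x$. The {\em triangle} of a point $p=(t,x)$ is
$$\Delta(p):=\{(s,r): s \mbox{ lies between $0$ and $t$},\ |r-x|\leq|t-s|\}.$$
It is compact, and its base lies on the axis $\{t=0\}$. A set is {\em triangular} if it contains the triangle of each of its points.

\begin{Definition}
A map $y$ from a region of the plane to $M$ is a wave map if $\nabla_\eta y_\xi=0$, or equivalently $\nabla_\xi y_\eta=0$. It is a minimal surface (in conformal gauge) if in addition $y^*g=\mu\,(-dt^2+dx^2)$ with a function $\mu\geq0$.
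\end{Definition}

\noindent Where $\mu>0$, such a map is a timelike immersion with mean curvature vector $-\mu^{-1}\nabla_\eta y_\xi=0$, hence a critical point of the area. As in \cite{mu}, uniqueness refers to this gauge, and zeros of $\mu$ are allowed. They cannot be avoided even in three-dimensional Minkowski space (\cite{nt}). For any map $y$ into $M$ and any function $f$ on $M$, the chain rule gives
\begin{equation}
\label{chain}
(f\circ y)_{\xi\eta}=df(\nabla_\eta y_\xi)+\Hess f(y_\xi,y_\eta),\qquad \Hess f:=\nabla df .
\end{equation}

\begin{Definition}
A periodic curve $k=(k_0,k_1):\R\to TM$ is admissible if everywhere
$$k_1\pm k_0'\neq0,\qquad g(k_0',k_0')=-g(k_1,k_1)\geq0,\qquad g(k_0',k_1)=0 .$$
A map $y$ has initial values $k$ if $y=k_0$ and $y_t=k_1$ on the axis.
\end{Definition}

\noindent We fix an admissible $k$. The vectors $k_1\pm k_0'$ are null and nonzero, so the two functions $d\tau(k_1\pm k_0')$ have no zeros. They agree at a maximum of $\tau\circ k_0$ and therefore have the same sign. Replacing $\tau$ by $-\tau$ if necessary, we assume that {\em $k_1\pm k_0'$ are future-directed}.

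\section{Wave maps. Uniqueness, existence with a cut-off}

\noindent For a map $Y$ into $\R^m$ let $jY:=(Y,Y_\xi,Y_\eta)$. We give $\R^{3m}$ the maximum of the three Euclidean norms. The following theorem contains all the analysis we need.

\begin{Theorem}
\label{pde}
(i) Let $G$ map an open subset of $\R^{3m}$ to $\R^m$. If two maps $Y,Z$ from a triangle to $\R^m$ have the same initial values and satisfy $(Y-Z)_{\xi\eta}=G(jY)-G(jZ)$, then $Y=Z$.

(ii) If $F:\R^{3m}\to\R^m$ has compact support, then for any periodic initial values the equation $Y_{\xi\eta}=F(jY)$ has a periodic solution on the whole plane.
\end{Theorem}

\noindent {\em Proof.} D'Alembert's solution of $w_{\xi\eta}=f$ with zero initial values is
$$Sf(t,x):=\frac12\int_0^t\int_{x-t+s}^{x+t-s}f(s,r)\,dr\,ds .$$
For continuous $f$ it is $C^1$, with
\begin{equation}
\label{duhamel}
(Sf)_\xi=\int_0^tf(s,x+t-s)\,ds,\qquad (Sf)_\eta=\int_0^tf(s,x-t+s)\,ds .
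\end{equation}
On a triangle or a strip $\{|t|\leq a\}$ let $\|f\|:=\sup e^{-\lambda|t|}|f|$, where $\lambda\geq1$. Inserting $|f|\leq\|f\|e^{\lambda|s|}$ in the three integrals gives
\begin{equation}
\label{weight}
\|jSf\|\leq\lambda^{-1}\|f\| .
\end{equation}

(i) The maps $jY,jZ$ take values in a compact set, on which $G$ has a Lipschitz constant $L$. For $w:=Y-Z=S(w_{\xi\eta})$ we get $\|jw\|\leq L\lambda^{-1}\|jw\|$. Choosing $\lambda>L$ gives $w=0$.

(ii) By (i) it suffices to solve on each strip $\{|t|\leq a\}$. Let $E$ be the Banach space of continuous periodic maps from the strip to $\R^m$, with $\lambda:=2\,{\rm Lip}(F)+1$. Let $H$ solve $H_{\xi\eta}=0$ with the given initial values, and put $H^\theta(t,x):=H(t,x+\theta)$. The map
$$\Phi:\R\times E\to E,\qquad \Phi(\theta,f):=F(jH^\theta+jSf),$$
is smooth by Taylor's formula, since all derivatives of $F$ are bounded. By (\ref{weight}) it is a $\frac12$-contraction in $f$. So it has a unique fixed point $f^\theta$, which depends smoothly on $\theta$ by the implicit function theorem. Since $S$ commutes with translations in $x$, we have $f^\theta(t,x)=f(t,x+\theta)$, where $f$ is the fixed point for $\theta=0$. Hence $f$ has continuous $x$-derivatives of all orders. The same then holds for $(Y,u,v):=jY$, where $Y:=H+Sf$. By (\ref{duhamel}),
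$$Y_t=\tfrac12(u+v),\qquad u_t=u_x+F(Y,u,v),\qquad v_t=-v_x+F(Y,u,v).$$
Induction on the number of $t$-derivatives shows that $Y$ is smooth, and $Y_{\xi\eta}=u_t-u_x=F(jY)$. \qed

\bigskip

\noindent To apply this to wave maps, choose a Whitney embedding of $M$ and adjoin $\tau$ to it as the zeroth coordinate. We identify $M$ with its image under the resulting embedding $\iota:M\to\R^m$. The upper index $0$ now denotes the zeroth coordinate, in agreement with its earlier meaning. Let $\rho:V\to M$ be the retraction of an open tubular neighbourhood $V\subset\R^m$. Put
$$P:=\{(q,X,X'):q\in M,\ X,X'\in T_qM\}\subset\R^{3m},$$
and define $B:V\times\R^{2m}\to\R^m$ by $B(q,X,X'):=\Hess\iota\,(d\rho_qX,d\rho_qX')$.

\begin{Lemma}
\label{embed}
A map $Y$ from a triangle to $V$ with initial values $k$ is a wave map into $M$ if and only if $Y_{\xi\eta}=B(jY)$. In particular, each triangle carries at most one wave map with initial values $k$.
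\end{Lemma}

\noindent {\em Proof.} If $Y$ takes values in $M$, then (\ref{chain}) for $f=\iota$ reads $Y_{\xi\eta}=\nabla_\eta Y_\xi+B(jY)$. So we only have to show that a solution of $Y_{\xi\eta}=B(jY)$ stays in $M$. The map $Z:=\rho\circ Y$ has initial values $k$, and $(Y-Z)_{\xi\eta}=G(jY)$ with
$$G(q,X,X'):=({\rm id}-d\rho_q)\,B(q,X,X')-d^2\rho_q(X,X').$$
On $P$ this is the Hessian of $\iota-\rho\circ\iota=0$. Thus $G(jZ)=0$, and Theorem \ref{pde}(i) gives $Y=Z$. The last assertion is Theorem \ref{pde}(i) applied to $B$. \qed

\section{Minimal surfaces. The a priori estimate}

\begin{Lemma}
\label{null}
Let $y$ be a wave map on a triangle with initial values $k$. Then $u:=y_\xi$ and $v:=y_\eta$ are future-directed null vectors everywhere, and $y$ is a minimal surface.
\end{Lemma}

\noindent {\em Proof.} On the axis $u$ and $v$ equal $k_1\pm k_0'$. The field $u$ is parallel along $\eta$-lines and $v$ along $\xi$-lines, so both remain null, nonzero and future-directed. Consequently $y^*g=\mu\,(-dt^2+dx^2)$ with $\mu=-\frac12g(u,v)\geq0$. \qed

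\begin{Theorem}
\label{apriori}
For every $T>\max|\tau\circ k_0|$ there is a compact set $\K\subset P\cap\{X^0>0,\ X'^0>0\}$ which contains the curve $(k_0,k_1+k_0',k_1-k_0')$ and has the following property. If $y$ is a wave map on a triangle with initial values $k$ and $|y^0|\leq T$, then $jy$ takes values in $\K$.
\end{Theorem}

\noindent {\em Proof.} Let $C$ be the image of $k_0$, and let $K$ be the union of the two compact sets of Theorem \ref{causal}. Since $\ker d\tau$ is spacelike, the null vectors over $K$ with $X^0=1$ form a compact set. By homogeneity there is a constant $A$ such that
$$|\Hess\tau(X,X')|\leq A\,X^0X'^0$$
for all future-directed null vectors $X,X'$ at a common point of $K$.

Let $y$ be as in the statement. By Lemma \ref{null}, $y_t=\frac12(u+v)$ is causal and future-directed, so $y$ takes values in $K$. Equation (\ref{chain}) for $f=\tau$ gives $\p_\eta u^0=\p_\xi v^0=\Hess\tau(u,v)$. As $u^0=\p_\xi y^0$ and $v^0=\p_\eta y^0$ are positive, it follows that
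\begin{equation}
\label{key}
|\p_\eta\log u^0|\leq A\,\p_\eta y^0,\qquad |\p_\xi\log v^0|\leq A\,\p_\xi y^0 .
\end{equation}
Integrate along characteristics starting on the axis. Since $y^0$ changes by at most $2T$, we obtain
$$|\log u^0|,\ |\log v^0|\ \leq\ R:=2AT+\max_{x,\pm}|\log d\tau(k_1\pm k_0')| .$$
Now let $\K$ consist of all $(q,X,X')\in P$ with $q\in K$, $X$ and $X'$ null, and $X^0,X'^0\in[e^{-R},e^{R}]$. \qed

\section{Global existence}

\noindent We can now prove the main theorem of \cite{mu}, in both time directions at once.

\begin{Theorem}
\label{main}
Let $M$ be globally hyperbolic with Cauchy temporal function $\tau$, and let $k$ be admissible and future-directed. There are a periodic open set $\Omega$ containing the axis and a periodic minimal surface $y:\Omega\to M$ with initial values $k$ such that:

(i) The map $(y^0,x):\Omega\to\R^2$ is a diffeomorphism. In particular, the preimage of every time slice $\tau^{-1}(s)$ is a smooth periodic graph over the axis.

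(ii) At every boundary point of $\Omega$ with $\pm t>0$ we have $y^0\to\pm\infty$.

(iii) Let $\Omega'$ be a connected, relatively open subset of $\{t\geq0\}$ containing the axis. Let $z:\Omega'\to M$ be a wave map with initial values $k$ such that $z^0\to\infty$ at every point of $\overline{\Omega'}\setminus\Omega'$. Then $\Omega'=\Omega\cap\{t\geq0\}$ and $z=y$. The same holds with time reversed.
\end{Theorem}

\noindent {\em Proof.} Fix $T$ and $\K$ as in Theorem \ref{apriori}. Choose a function $\chi$ with compact support in
$$\{(q,X,X')\in V\times\R^{2m}:X^0>0,\ X'^0>0\}$$
which equals $1$ on an open neighbourhood $O$ of $\K$. Theorem \ref{pde}(ii) gives a periodic map $Y:\R^2\to\R^m$ with initial values $k$ and
$$Y_{\xi\eta}=(\chi B)(jY).$$

\medskip

\noindent {\em The map $Y$ reaches the times $\pm T$.} Let $\epsilon>0$ be a lower bound for $X^0$ and $X'^0$ on the support of $\chi$. Along an $\eta$-line, the function $Y^0_\xi$ is at least $\epsilon$ on the axis, and its derivative vanishes wherever it is smaller than $\epsilon$. Hence $Y^0_\xi\geq\epsilon$ everywhere. Likewise $Y^0_\eta\geq\epsilon$, and so $Y^0_t\geq\epsilon$. Thus $(Y^0,x)$ maps the open set $\Omega_T:=\{|Y^0|<T\}$ onto $(-T,T)\times\R$. Since $Y^0$ increases with $\xi$ and $\eta$, and $|Y^0|<T$ on the axis, both $\Omega_T$ and $D:=\{|Y^0|\leq T\}$ are triangular.

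\medskip

\noindent {\em On $D$ the cut-off has no effect.} Suppose that $jY(p)\notin O$ for some $p=(t,x)\in D$. Such points form a closed periodic set disjoint from the axis, so we can choose $p$ with $|t|>0$ minimal. For $s$ strictly between $0$ and $t$ we have $jY\in O$ on the triangle $\Delta(s,x)\subset D$. There $Y$ is a wave map by Lemma \ref{embed}, and so $jY(s,x)\in\K$ by Theorem \ref{apriori}. Letting $s\to t$ gives $jY(p)\in\K\subset O$, a contradiction. Therefore $\chi(jY)=1$ on $D$. By Lemmas \ref{embed} and \ref{null}, $Y$ restricts to a minimal surface $y_T:\Omega_T\to M$.

\medskip

\noindent {\em Conclusion.} By Lemma \ref{embed} the maps $y_T$ agree on the intersections of their triangular domains. They define a periodic minimal surface $y$ on the open triangular set $\Omega:=\bigcup_T\Omega_T$. Each line $x={\rm const}$ meets $\Omega$ in an interval, on which $y^0_t>0$ and $y^0$ takes every real value. This proves (i). By (i), a convergent sequence in $\Omega$ on which $y^0$ is bounded has its limit in $\Omega$. Since $y^0$ is bounded below for $t\geq0$ and above for $t\leq0$, (ii) follows.

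For (iii), let $p\in\Omega_+:=\Omega\cap\{t\geq0\}$. If $\Delta(p)\not\subset\Omega'$, choose $(t,x)\in\Delta(p)\setminus\Omega'$ with $t>0$ minimal. Lemma \ref{embed} gives $z(s,x)=y(s,x)$ for $0\leq s<t$. So $z^0(s,x)$ stays bounded as $s\to t$, contrary to the assumption. Hence $\Omega_+\subset\Omega'$, and $z=y$ on $\Omega_+$ by Lemma \ref{embed}. Since $z^0$ is continuous, (ii) shows that $\Omega_+$ is closed as well as open in $\Omega'$. Thus $\Omega_+=\Omega'$. The argument for $t\leq0$ is the same. \qed

\section{Summary}

\noindent Every admissible curve in a globally hyperbolic manifold generates exactly one minimal surface in conformal gauge that crosses all time slices. Global hyperbolicity entered only through Theorem \ref{causal}, to provide the constant $A$ in (\ref{key}).

The solution does not depend on the choice of $\tau$. Indeed, suppose that $\Delta(p)$ carries a wave map with initial values $k$. On the segment $x={\rm const}$ from the axis to $p$ this map agrees with $y$ as long as the segment stays in $\Omega$, so by (ii) the segment cannot reach $\p\Omega$. Hence $\Omega$ is the union of all triangles on which the Cauchy problem is solvable.

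In general $\Omega$ is not the whole plane. For the de Sitter metric $-d\tau^2+\cosh^2\!\tau\,d\phi^2$ on $\R\times\mathbb{S}^1$, the map $y(t,x)=({\rm arsinh}\tan t,\,x)$ is a minimal surface as in Theorem \ref{main}, with $\Omega=\{|t|<\pi/2\}$.

\end{document}
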